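\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tt}{\mathbf{T}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{f}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\fmod}{\mathrm{mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
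\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Silt}{Silt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\clim}{colim}
\DeclareMathOperator{\hclim}{hocolim}
\DeclareMathOperator{\hlim}{holim}

\title{Directed limits and colimits in silting theory over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laking and Zvonareva realised the silting object of an intersection of nested aisles as a homotopy colimit, for sequences of $n$-silting complexes and, over perfect or noetherian rings, for well-ordered chains. We prove this for every ring, every directed poset and all silting objects, bounded or not, under a necessary and sufficient condition on the intersection. The dual result holds for all $n$-cosilting complexes over any ring, with no assumption of cofinite type. We also show that representatives of all $n$-silting complexes over a ring can be arranged into one continuous direct system, and those of all $n$-cosilting complexes into one homotopy continuous inverse system. As an application we treat arbitrary convergent sequences in the real Grothendieck group of a finite-dimensional algebra.
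\end{abstract}

\maketitle

\section{Introduction}

Large silting and cosilting objects \cite{NSZ,PV} encode t-structures whose hearts have a projective generator or an injective cogenerator. Over a finite-dimensional algebra they reach the parts of the wall and chamber structure that lie outside the $g$-vector fan. The corresponding aisles often arise as intersections of simpler ones, and one would like to obtain the silting objects by a matching limit process.

For modules this problem was studied by Buan and Solberg \cite{BS} and by Braga and Coelho \cite{BC}. In the derived category $\D(A)$ of a ring, the strongest results known to us are those of Laking and Zvonareva \cite{LZ}. They show that a sequence of $n$-silting objects with decreasing aisles can be replaced by a direct system of equivalent objects whose homotopy colimit is $n$-silting for the intersection of the aisles, and they prove the dual statement \cite[Theorems 3.4 and 4.4]{LZ}. For chains indexed by larger ordinals they assume that $A$ is right perfect or right noetherian in the silting case. In the cosilting case they assume that $A$ is left perfect and that the objects are of cofinite type \cite[Theorems 5.4 and 6.3]{LZ}.

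Our first result removes the restrictions on the ring, on the index set and on the length of the complexes.

\begin{theorem*}[\ref{ThmSilt}, \ref{CorRing}]
Let $A$ be a ring, let $I$ be a directed poset and let $T_i$, $i\in I$, be silting objects in $\D(A)$ whose aisles satisfy $\U_j\subseteq\U_i$ for $i\leq j$. There is a direct system $(T'_i)_{i\in I}$ in $\Ch(A)$ with $\Add(T'_i)=\Add(T_i)$ such that $T=\hclim_I T'_i$ generates a t-structure with aisle $\U=\bigcap_i\U_i$. The object $T$ is silting if and only if $\U$ generates $\D(A)$. If all $T_i$ are $n$-silting, then so is $T$.
\end{theorem*}

The aisle of a silting object always generates $\D(A)$, so the construction produces a silting object for $\U$ whenever there is one. For the mere existence of such an object see \cite{AMV,Bon,MV}; the point here is its realisation as a colimit. As in \cite{LZ}, we use special preenvelopes and a Mittag-Leffler argument. The difference is that we do not induct along $I$. We build a Reedy cofibrant diagram on the finite subsets of $I$ and extend it to all subsets. This works in any stable model category, for silting objects with an adjacent co-t-structure, and so it can be dualised.

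\begin{theorem*}[\ref{ThmCosilt}, \ref{CorCoRing}]
Let $A$ be a ring, let $I$ be a directed poset and let $C_i$, $i\in I$, be pure-injective cosilting objects in $\D(A)$ whose coaisles satisfy $\V_j\subseteq\V_i$ for $i\leq j$. There is an inverse system $(C'_i)_{i\in I}$ in $\Ch(A)$ with $\Prod(C'_i)=\Prod(C_i)$ such that $C=\lim_I C'_i\simeq\hlim_I C'_i$ cogenerates a t-structure with coaisle $\V=\bigcap_i\V_i$. The object $C$ is cosilting if and only if $\V$ cogenerates $\D(A)$. If all $C_i$ are $n$-cosilting, then so is $C$.
\end{theorem*}

Every $n$-cosilting object is pure-injective \cite{MV}, so for these no hypothesis remains.

One can ask for more: a single choice of representatives and maps that serves all directed families at once, and for which the colimit is the chosen representative of the intersection. Such a choice exists.

\begin{theorem*}[\ref{ThmUniv}]
Let $A$ be a ring and $n\geq1$. There is an $n$-term complex of projective modules with subcomplexes $T(\U)$, one for each $n$-silting aisle $\U$, such that $T(\U)$ is $n$-silting with aisle $\U$ and
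\[
T\Big(\bigcap_i\U_i\Big)=\bigcup_iT(\U_i),\qquad T\Big(\bigvee_i\U_i\Big)=\bigcap_iT(\U_i).
\]
The first equality holds for all families directed under reverse inclusion, and the second for all nonempty families.
\end{theorem*}

The proof uses that $n$-silting aisles are determined by compact objects \cite{MV}. This fails for $n$-cosilting coaisles, and we treat them by a different method, modelled on sheafification.

\begin{theorem*}[\ref{ThmCoUniv}]
Let $A$ be a ring. There is an inverse system $(C(\V))$ in $\Ch(A)$, indexed by all $n$-cosilting coaisles, such that $C(\V)$ is $n$-cosilting with coaisle $\V$ and the canonical map $C(\bigcap_i\V_i)\to\hlim_iC(\V_i)$ is an isomorphism in $\D(A)$ for every family directed under reverse inclusion.
\end{theorem*}

In Section \ref{SecApp} we extend \cite[Theorem 7.2]{LZ} from decreasing to arbitrary convergent sequences of stability parameters. For a tame algebra this recovers both numerical torsion classes of any vector from the chambers.

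Two questions about unbounded objects are not settled here. We do not treat cosilting objects without assuming an adjacent co-t-structure. For unbounded silting objects we obtain continuity, as opposed to continuity up to equivalence, only over continuous posets, which include all totally ordered sets (Theorem \ref{ThmCont}).

\section{Preliminaries}

\subsection{Notation}
Let $A$ be a unital ring. We write $\Ch(A)$ for the category of cochain complexes of right $A$-modules, $\D(A)$ for the derived category, and $\D^{\leq m}$, $\D^{\geq m}$ for the standard classes defined by vanishing of cohomology.

Throughout, $\M$ is a complete and cocomplete stable model category \cite{Hov} and $\Tt$ is its homotopy category, a triangulated category with products and coproducts. A class $\mathcal X$ \emph{generates} $\Tt$ if the vanishing of $\Hom(\mathcal X,Y[k])$ for all $k\in\mathbb Z$ forces $Y=0$; \emph{cogenerates} is the dual notion. The symbols $\mathcal X^\perp$ and ${}^\perp\mathcal X$ denote Hom-orthogonal classes.

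Directed posets are nonempty. For an element $b$ of a poset, $\up b$ and $\down b$ are the sets of elements $\geq b$ and $\leq b$. The poset of finite subsets of a set $S$ is $\Pf(S)$.

\subsection{Silting and cosilting objects}\label{SecPrelimSilt}
Consider a pair $(\mathcal X,\mathcal Y)$ with $\mathcal X^\perp=\mathcal Y$ and $\mathcal X={}^\perp\mathcal Y$ such that each object $M$ lies in a triangle $X\to M\to Y\to X[1]$ with $X\in\mathcal X$, $Y\in\mathcal Y$. It is a \emph{t-structure}, with \emph{aisle} $\mathcal X$ and \emph{coaisle} $\mathcal Y$, if $\mathcal X[1]\subseteq\mathcal X$. It is a \emph{co-t-structure} if $\mathcal Y[1]\subseteq\mathcal Y$. For $G\in\Tt$ put
\[
\U_G=\{X\mid\Hom(G,X[k])=0\text{ for }k>0\},\qquad \V_G=\{X\mid\Hom(G,X[k])=0\text{ for }k\leq0\}.
\]
An object $T$ is \emph{silting} if $(\U_T,\V_T)$ is a t-structure. Then $T\in\U_T$ and $T$ generates $\Tt$, so $\bigcap_k\U_T[k]=0$. Two silting objects $T,T'$ have the same aisle if and only if $\Add(T)=\Add(T')$, where $\Add$ denotes summands of coproducts \cite{NSZ,PV}. They are then called \emph{equivalent}.

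An object $C$ is \emph{cosilting} if it is silting in $\Tt^{op}$. Its coaisle is $\V^C=\{X\mid\Hom(X,C[k])=0\text{ for }k>0\}$, and equivalence is detected by the class $\Prod(C)$ of summands of products.

\begin{definition}
An object $G\in\Tt$ is \emph{admissible} if $\U_G$ is closed under coproducts and $({}^\perp\U_G,\U_G)$ is a co-t-structure.
\end{definition}

Compact objects are admissible by \cite[Theorem 4.3]{AI}. If $\Tt$ is compactly generated, then every silting object is admissible by \cite[Corollary 3.10]{AMV}.

A silting object of $\D(A)$ is \emph{$n$-silting} if it is isomorphic to an \emph{$n$-term complex of projectives}, that is, one concentrated in degrees $[-n+1,0]$. Its aisle is then \emph{$n$-intermediate}: it lies between $\D^{\leq-n+1}$ and $\D^{\leq0}$. Dually, an \emph{$n$-cosilting} object is a cosilting object isomorphic to a complex of injectives concentrated in degrees $[0,n-1]$.

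A triangle in $\D(A)$ is \emph{pure} if $\Hom(G,-)$ takes it to a short exact sequence for every compact $G$. An object $C$ is \emph{pure-injective} if $\Hom(-,C)$ takes pure triangles to short exact sequences. We use two results of Marks and Vit\'oria.

\begin{theorem}[\cite{MV}]\label{ThmMV}
The aisle of an $n$-silting object of $\D(A)$ is an intersection of classes $\U_G$ with $G$ compact. Every $n$-cosilting object of $\D(A)$ is pure-injective.
\end{theorem}

\subsection{Homotopy limits and colimits}
Homotopy colimits in $\M$ are colimits in its underlying stable $\infty$-category \cite[Chapter 7]{Cis}. We use the following standard facts and their duals; see \cite[Chapter 4]{HTT} for the first three and \cite[Section 5.1 and Proposition 7.3.2]{Hov} for the last two.
\begin{enumerate}
\item[(H1)] A class closed under coproducts, extensions and $[1]$ is closed under homotopy pushouts, and hence under all homotopy colimits.
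\item[(H2)] Restriction along a monotone map of directed posets with cofinal image does not change homotopy colimits.
\item[(H3)] Homotopy left Kan extensions are computed pointwise and do not change homotopy colimits.
\item[(H4)] Let $\K\subseteq\Pf(S)$ be closed under subsets and let $X\colon\K\to\M$ be a diagram whose \emph{latching maps} $L_F:=\clim_{F'\subsetneq F}X_{F'}\to X_F$ are cofibrations. Then $\clim_\K X$ is cofibrant and is a homotopy colimit.
\item[(H5)] The colimit $Y$ of a sequence $Y_0\to Y_1\to\cdots$ of cofibrations between cofibrant objects is a homotopy colimit, and for $U\in\Tt$ there is an exact sequence
\[
0\to\lim\nolimits^1\Hom(Y_k,U)\to\Hom(Y,U[1])\to\lim\Hom(Y_k,U[1])\to0.
\]
\end{enumerate}
In the projective model structure on $\Ch(A)$ the cofibrations are the degreewise split monomorphisms with DG-projective cokernel. In the injective model structure the fibrations are the degreewise split epimorphisms with DG-injective kernel. Both have homotopy category $\D(A)$.

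\section{Directed colimits of silting objects}\label{SecSilt}

We begin with a construction that involves no order on the index set.

\begin{setup}\label{SetupS}
Let $(G_s)_{s\in S}$ be a set-indexed family of admissible objects of $\Tt$. Put $\U_s=\U_{G_s}$, and for $J\subseteq S$ put
\[
\U_J=\bigcap_{s\in J}\U_s,\qquad \F_J={}^\perp(\U_J[1]).
\]
\end{setup}

The class $\U_J$ is closed under homotopy colimits by (H1). The class $\F_J$ is closed under coproducts and extensions, and it grows with $J$. If a morphism $f$ has its cone in $\F_J$, then $\Hom(f,U)$ is surjective for all $U\in\U_J$.

\begin{lemma}\label{LemApprox}
In Setup \ref{SetupS} the following hold.
\begin{enumerate}
\item Let $Y_0\to Y_1\to\cdots$ be cofibrations between cofibrant objects with cokernels in $\F_J$, and let $Y$ be their colimit. Then $Y/Y_0\in\F_J$.
\item Let $F\subseteq S$ be finite and nonempty. Every cofibrant object $Y_0$ has a cofibration $Y_0\to Y$ with $Y\in\U_F$ and $Y/Y_0\in\F_F$.
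\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $Y_k/Y_0$ lies in $\F_J$. For $U\in\U_J$ the tower $\Hom(Y_k/Y_0,U)$ has surjective maps, so its $\lim^1$ vanishes. Now apply (H5) to the sequence $Y_k/Y_0$.

(2) Choose a sequence $s_0,s_1,\dots$ in $F$ in which every element occurs infinitely often. Given $Y_k$, the co-t-structure of $G_{s_k}$ provides a morphism from $Y_k$ to an object of $\U_{s_k}$ with cone in $\F_{\{s_k\}}\subseteq\F_F$. Represent it by a cofibration $Y_k\to Y_{k+1}$, and let $Y=\clim Y_k$. Then $Y/Y_0\in\F_F$ by (1). For each $s\in F$ a cofinal subsequence lies in $\U_s$, so $Y\in\U_s$.
\end{proof}

For joins of co-t-structures in general, compare \cite{Bon}.

\begin{proposition}\label{PropCells}
In Setup \ref{SetupS} there is a functor $J\mapsto X_J$ from the poset of all subsets of $S$ to $\M$, with $X_\emptyset=0$, such that:
\begin{enumerate}
\item for $J\subseteq J'$ the map $X_J\to X_{J'}$ is a cofibration with cokernel in $\F_{J'}$;
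\item $X_J\in\U_J\cap\F_J$;
\item if $U\in\U_J$ and $\Hom(X_J,U)=0$, then $U\in\U_J[1]$;
\item if $d\mapsto J(d)$ is a monotone family of subsets indexed by a directed poset $D$, with union $J$, then $X_J$ is both the colimit and the homotopy colimit of the $X_{J(d)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define $X_F$ for finite $F$ by induction on $|F|$, starting with $X_\emptyset=0$. For $F=\{s\}$ apply Lemma \ref{LemApprox}(2) to a cofibrant model of $G_s$. This gives a morphism $G_s\to X_{\{s\}}$ with $X_{\{s\}}\in\U_s$ and cone in $\F_{\{s\}}$. Since $G_s\in\F_{\{s\}}$, also $X_{\{s\}}\in\F_{\{s\}}$. For $|F|\geq2$ the object $L_F=\clim_{F'\subsetneq F}X_{F'}$ is cofibrant by (H4), and we let $L_F\to X_F$ be a cofibration given by Lemma \ref{LemApprox}(2). We obtain a diagram on $\Pf(S)$ whose latching maps are cofibrations and which satisfies
\[
X_F\in\U_F,\qquad Z_F:=X_F/L_F\in\F_F.
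\]
For arbitrary $J$ put $X_J=\clim_{F\in\Pf(J)}X_F$. By (H4) this is also a homotopy colimit.

(1) Let $\K_m=\Pf(J)\cup\{F\subseteq J'\mid |F|\leq m\}$ and $Y_m=\clim_{\K_m}X$. Then $Y_0=X_J$ and $\clim_mY_m=X_{J'}$. Each $F\in\K_m\setminus\K_{m-1}$ is maximal in $\K_m$ and has all its proper subsets in $\K_{m-1}$. Hence $Y_{m-1}\to Y_m$ is a pushout of the coproduct of the maps $L_F\to X_F$ for these $F$. It is therefore a cofibration with cokernel $\coprod Z_F\in\F_{J'}$, and Lemma \ref{LemApprox}(1) applies.

(2) Part (1) for $\emptyset\subseteq J$ gives $X_J\in\F_J$. For $s\in J$ the sets $F$ containing $s$ are cofinal in $\Pf(J)$, and for these $X_F\in\U_s$. Thus $X_J\in\U_s$ by (H1) and (H2).

(3) For $s\in J$ both morphisms $G_s\to X_{\{s\}}\to X_J$ have their cones in $\F_J$. So $\Hom(X_J,U)\to\Hom(G_s,U)$ is surjective, and $\Hom(G_s,U)=0$. Together with $U\in\U_s$ this says that $U[-1]\in\U_s$.

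(4) Let $D'$ be the directed poset of all subsets of $S$ contained in some $J(d)$. The map $D\to D'$ has cofinal image, so we may compute the colimit and the homotopy colimit over $D'$. Since $D$ is directed, the finite members of $D'$ are exactly the finite subsets of $J$. By construction, $X|_{D'}$ is both the left Kan extension and the homotopy left Kan extension of $X|_{\Pf(J)}$. So its colimit and its homotopy colimit are $X_J$, by (H3).
\end{proof}

\begin{theorem}\label{ThmSilt}
Let $P$ be a poset and let $T_i$, $i\in P$, be admissible silting objects of $\Tt$ whose aisles satisfy $\U_j\subseteq\U_i$ for $i\leq j$. There is a diagram $(T'_i)_{i\in P}$ of cofibrant objects and cofibrations in $\M$, with $T'_i$ a silting object equivalent to $T_i$, which has the following properties for every directed subset $D\subseteq P$. Put $T_D=\clim_DT'_i$ and $\U_D=\bigcap_{i\in D}\U_i$.
\begin{enumerate}
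\item $T_D\simeq\hclim_DT'_i$, and $(\U_D,\V_{T_D})$ is a t-structure.
\item The following are equivalent: \textup{(a)} $T_D$ is silting; \textup{(b)} $\U_D$ is the aisle of some silting object; \textup{(c)} $\U_D$ generates $\Tt$. In this case the aisle of $T_D$ is $\U_D$.
\end{enumerate}
\end{theorem}

For the proof we need a way of recognising silting objects. The next lemma is a variant of \cite[Theorem 2]{NSZ} and \cite[Theorem 2.2]{Br}, and it uses the same tower as the latter.

\begin{lemma}\label{LemRec}
Let $\U\subseteq\Tt$ be closed under coproducts, extensions and $[1]$, with $\bigcap_k\U[k]=0$. Let $T\in\U$ satisfy $\Hom(T,\U[1])=0$, and suppose that every $U\in\U$ with $\Hom(T,U)=0$ lies in $\U[1]$. Then $(\U,\V_T)$ is a t-structure. If $\U$ generates $\Tt$, then $T$ is silting with aisle $\U$.
\end{lemma}

\begin{proof}
Let $\U'\subseteq\U$ be the closure of $T$ under coproducts, extensions and $[1]$. Then $\U'^\perp=\V_T$. Given $Y=Y_0$, form triangles
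\[
T^{(\Lambda_k)}[k]\to Y_k\to Y_{k+1}\to T^{(\Lambda_k)}[k+1],\qquad \Lambda_k=\Hom(T[k],Y_k),
\]
in which the first map is the canonical one. As $\Hom(T,\U[1])=0$, induction on $k$ gives $\Hom(T[m],Y_k)=0$ for $0\leq m<k$. Represent the maps $Y_k\to Y_{k+1}$ by cofibrations between cofibrant objects and let $V$ be the colimit. The cone of $Y_k\to V$ is $\hclim_{j\geq k}Y_j/Y_k$, which lies in $\U'[k+1]$. Taking $k=m+1$ we get $\Hom(T[m],V)=0$ for all $m\geq0$. Taking $k=0$ we get a triangle
\[
B\to Y\to V\to B[1],\qquad B\in\U',\quad V\in\V_T.
\]
Hence $(\U',\V_T)$ is a t-structure. If $Y\in\U$, then $V\in\U\cap\V_T$. Applying the hypothesis to $V,V[-1],\dots$ in turn shows that $V\in\U[k]$ for all $k$, so $V=0$. Thus $\U=\U'$.

Suppose that $\U$ generates $\Tt$. We have $\U\subseteq\U_T$. If $Y\in\U_T$, then $V\in\U_T\cap\V_T$, so all shifts of $V$ lie in $\V_T=\U^\perp$. Hence $V=0$ and $Y\in\U$.
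\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSilt}]
Apply Proposition \ref{PropCells} with $S=P$ and $G_i=T_i$. For nonempty $J\subseteq P$ we have $\bigcap_k\U_J[k]=0$, so Lemma \ref{LemRec} applies to $\U_J$ and $X_J$. Put $J(i)=\down i$ and $T'_i=X_{J(i)}$. Then $\U_{J(i)}=\U_i$, which generates $\Tt$, so $T'_i$ is silting with aisle $\U_i$.

For directed $D$ let $J=\bigcup_{i\in D}J(i)$. Then $\U_J=\U_D$, and $T_D=X_J\simeq\hclim_DT'_i$ by Proposition \ref{PropCells}(4). Lemma \ref{LemRec} gives (1), and shows that under (c) the object $T_D$ is silting with aisle $\U_D$. Each of (a) and (b) implies (c), since it provides a generator of $\Tt$ inside $\U_D$.
\end{proof}

For bounded complexes the construction can be kept within the given degrees.

\begin{lemma}\label{LemTerms}
Consider Setup \ref{SetupS} for $\Ch(A)$ with the projective model structure, and assume that all $\U_s$ are $n$-intermediate. Then the functor of Proposition \ref{PropCells} can be chosen so that each $Z_F$ is an $n$-term complex of projectives and
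\begin{equation}\label{EqGraded}
X_J=\bigoplus_{F\in\Pf(J)}Z_F
\end{equation}
as graded modules, compatibly with inclusions. For $J\neq\emptyset$ the complex $X_J$ is $n$-silting with aisle $\U_J$.
\end{lemma}

\begin{proof}
If $Z\in\D^{\leq0}\cap\F_F$, then $\Hom(Z,M[k])=0$ for all modules $M$ and all $k\geq n$. By the usual criterion for projective dimension, $Z$ is isomorphic to an $n$-term complex of projectives. So $X_{\{s\}}=Z_{\{s\}}$ can be chosen of this form. For $|F|\geq2$ we have $L_F\in\D^{\leq0}$ by induction and $X_F\in\U_F\subseteq\D^{\leq0}$, whence $Z_F\in\D^{\leq0}\cap\F_F$. Choose an $n$-term complex of projectives for $Z_F$, represent the connecting morphism by a chain map $Z_F[-1]\to L_F$, and take its mapping cone for $X_F$. This gives \eqref{EqGraded}. The last claim follows from Lemma \ref{LemRec}, because $\U_J$ is $n$-intermediate.
\end{proof}

Since $\D(A)$ is compactly generated, we obtain the following.

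\begin{corollary}\label{CorRing}
For any ring $A$, Theorem \ref{ThmSilt} applies to all silting objects of $\D(A)$ and gives a system of DG-projective complexes and degreewise split monomorphisms. If all $T_i$ are $n$-silting, the system can be chosen to consist of $n$-term complexes of projectives, and every $T_D$ is $n$-silting with aisle $\U_D$. \qed
\end{corollary}

\begin{example}
Condition (c) can fail: for $A\neq0$ and $T_i=A[i]$ the aisles intersect in $0$. It can also hold when there is no common bound on the lengths. Let $A=\mathbb Z$, let $p_1,p_2,\dots$ be the primes, and put $G_k=\mathbb Z\oplus(\mathbb Z/p_k)[k-1]$. By Lemma \ref{LemTerms}, $\bigcap_{k\leq i}\U_{G_k}$ is the aisle of an $(i+1)$-silting object $T_i$. The intersection of these aisles contains $\mathbb Q$ and all $(\mathbb Z/p_k)[k]$, and these objects generate $\D(\mathbb Z)$. So the colimit is silting. It is not isomorphic to a bounded complex of projectives, because $\mathbb Z[k-1]\notin\U_{G_k}$ for all $k$.
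\end{example}

\section{Inverse limits of cosilting objects}

The category $\M^{op}$ is again a stable model category. In it, Theorem \ref{ThmSilt} reads as follows.

\begin{theorem}\label{ThmCosilt}
Let $P$ be a poset and let $C_i$, $i\in P$, be cosilting objects of $\Tt$ whose coaisles satisfy $\V_j\subseteq\V_i$ for $i\leq j$. Assume that each $(\V_i,\V_i^\perp)$ is a co-t-structure. There is an inverse system $(C'_i)_{i\in P}$ of fibrant objects and fibrations in $\M$, with $C'_i$ a cosilting object equivalent to $C_i$, which has the following properties for every directed $D\subseteq P$.
\begin{enumerate}
\item $C_D=\lim_DC'_i$ is a homotopy limit, and it cogenerates a t-structure with coaisle $\V_D=\bigcap_{i\in D}\V_i$.
\item $C_D$ is cosilting if and only if $\V_D$ cogenerates $\Tt$, and then its coaisle is $\V_D$. \qed
\end{enumerate}
\end{theorem}

The co-t-structure is known to exist for pure-injective cosilting objects of $\D(A)$; see \cite{Bon,LV}. We recall an argument in the style of \cite{ET,BEE}, since its ingredients are needed in Section \ref{SecCoCont}.

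\begin{lemma}\label{LemPure}
There is an infinite cardinal $\lambda$, depending only on $A$, with the following property. Let $\V$ be an intersection of coaisles of pure-injective cosilting objects of $\D(A)$, and let $\Ss$ be a set of representatives of the complexes in $\V$ of cardinality at most $\lambda$. Then:
\begin{enumerate}
\item $\V$ is closed under extensions, coproducts, homotopy limits and directed homotopy colimits;
\item $\V$ is determined by $\Ss$, and $\Hom(\Ss,W[1])=0$ implies $\Hom(\V,W[1])=0$;
\item $(\V,\V^\perp)$ is a co-t-structure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\V^C$ is closed under extensions and coproducts by definition, and under homotopy limits by the dual of (H1). Bounded complexes of finitely generated projectives are finitely presented in $\Ch(A)$, so pure exact sequences in $\Ch(A)$ induce pure triangles. Hence the complexes in $\V$ are closed under pure subobjects and pure quotients. A directed colimit is a pure quotient of a coproduct, and (1) follows.

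(2) Choose $\lambda$ such that every nonzero complex has a nonzero pure subcomplex of cardinality at most $\lambda$ \cite[Theorem 2.33]{AR}. Starting from $V\in\V$, factor out such subcomplexes repeatedly, taking directed colimits at limit steps. All the quotients stay in $\V$. So $\V$ consists exactly of the transfinite extensions of members of $\Ss$. For DG-injective $W$ we have $\Hom_{\D(A)}(-,W[1])=\Ext^1_{\Ch(A)}(-,W)$, and by Eklof's lemma \cite[Proposition 2.12]{SS} the kernel of this functor is closed under transfinite extensions.

(3) Choose a regular cardinal $\kappa$ such that $\Hom(V,-)$ commutes with $\kappa$-directed homotopy colimits for all $V\in\Ss$. Given $X$, pass to the cone of the map $\coprod V[-1]\to X$ formed by all morphisms $V[-1]\to X$ with $V\in\Ss$. Iterating $\kappa$ times gives a morphism $X\to W$ with cone in $\V$ and $\Hom(\Ss,W[1])=0$. By (2), $X[1]$ is an extension of $W[1]\in\V^\perp$ by an object of $\V$. Finally, $\V$ is closed under summands and $[-1]$.
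\end{proof}

Combining Theorem \ref{ThmCosilt} with this lemma, Theorem \ref{ThmMV} and the dual of Lemma \ref{LemTerms} gives the next result.

\begin{corollary}\label{CorCoRing}
For any ring $A$, Theorem \ref{ThmCosilt} applies to all pure-injective cosilting objects of $\D(A)$ and gives a system of DG-injective complexes and degreewise split epimorphisms. In particular it applies to any nested family of $n$-cosilting objects. In that case the system can be chosen in degrees $[0,n-1]$, and every $C_D$ is $n$-cosilting with coaisle $\V_D$. \qed
\end{corollary}

A module is $m$-tilting, respectively $m$-cotilting, if and only if it is $(m+1)$-silting, respectively $(m+1)$-cosilting, as a complex in degree $0$; see \cite[Section 2.3]{MV}. Its tilting or cotilting class consists of the modules in its aisle or coaisle. So we also answer the question studied in \cite{BS,BC}, for all rings and all directed posets.

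\begin{corollary}
Let $(M_i)_{i\in I}$ be a family of $m$-tilting modules indexed by a directed poset, whose tilting classes decrease with $i$. There is a direct system of tilting modules equivalent to the $M_i$ whose colimit is $m$-tilting for the intersection of the classes. The same holds for $m$-cotilting modules and inverse limits.
\end{corollary}

\begin{proof}
For $i\leq j$ the module $M_j$ lies in the aisle of $M_i$, so the aisles are nested. Apply $\mathrm H^0$ to the system of Corollary \ref{CorRing}. Its terms have cohomology only in degree $0$, and by exactness so does its colimit. In the cotilting case use Corollary \ref{CorCoRing}. Here $A$ lies in every coaisle, so $\mathrm H^k(C_I)=\Hom(A,C_I[k])=0$ for $k>0$. On complexes in nonnegative degrees $\mathrm H^0$ commutes with limits, so $C_I\simeq\lim\mathrm H^0(C'_i)$.
\end{proof}

\section{Continuous colimits of silting objects}

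Suppose that in Theorem \ref{ThmSilt} a directed set $D$ has a supremum $a$ with $\U_a=\U_D$. Then $T_D$ and $T'_a$ are equivalent, but the map $T_D\to T'_a$ need not be invertible. In this section we make it so.

Write $j\ll i$ if every directed set with a supremum $\geq i$ contains an element $\geq j$. A poset is \emph{continuous} if, for each $i$, the set $\{j\mid j\ll i\}$ is directed with supremum $i$. All totally ordered sets are continuous.

\begin{theorem}\label{ThmCont}
In Theorem \ref{ThmSilt}, assume that $P$ is continuous and that $\U_{\sup D}=\U_D$ for every directed $D$ which has a supremum. Then the diagram can be chosen so that $T'_{\sup D}=\clim_DT'_i$ for all such $D$. The dual statement holds in Theorem \ref{ThmCosilt}.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{ThmSilt} works for any monotone choice of nonempty sets $J(i)$ with $\U_{J(i)}=\U_i$. Take $J(i)=\{j\mid j\ll i\}$. If $j\ll\sup D$, the interpolation property \cite[Theorem I-1.9]{GHK} gives $k$ with $j\ll k\ll\sup D$. Then $k\leq d$ for some $d\in D$, so $j\ll d$. Hence $J(\sup D)=\bigcup_{d\in D}J(d)$, and Proposition \ref{PropCells}(4) applies.
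\end{proof}

In particular, \cite[Theorems 5.4 and 6.3]{LZ} hold over every ring, and the words ``of cofinite type'' can be dropped from the latter. Indeed, the objects at limit ordinals, which are not part of the data there, are supplied by Corollaries \ref{CorRing} and \ref{CorCoRing}.

For $n$-silting objects all families can be treated at once. Let $\Silt_nA$ be the collection of aisles of $n$-silting objects of $\D(A)$. By Theorem \ref{ThmMV} it is a set, and by Lemma \ref{LemTerms} it is closed under nonempty intersections. It has the largest element $\D^{\leq0}$, so it is a complete lattice under inclusion. We denote its joins by $\bigvee$.

\begin{theorem}\label{ThmUniv}
Let $A$ be a ring. There are an $n$-term complex of projectives $X$ and degreewise split subcomplexes $T(\U)\subseteq X$, for $\U\in\Silt_nA$, such that:
\begin{enumerate}
\item $T(\U)$ is $n$-silting with aisle $\U$, and $\U'\subseteq\U$ implies $T(\U)\subseteq T(\U')$;
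\item $T(\bigcap_i\U_i)=\bigcup_iT(\U_i)$ for every family directed under reverse inclusion;
\item $T(\bigvee_i\U_i)=\bigcap_iT(\U_i)$ for every nonempty family.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a set of representatives of the compact objects $G$ for which $\U_G$ is $n$-intermediate. Apply Lemma \ref{LemTerms} to this family and put
\[
X=X_S,\qquad J(\U)=\{G\in S\mid\U\subseteq\U_G\},\qquad T(\U)=X_{J(\U)}.
\]
(1) By Theorem \ref{ThmMV}, $\U$ is an intersection of classes $\U_G$ with $G$ compact. Replacing each $G$ by $G\oplus A$ does not change the intersection and makes $\U_G$ $n$-intermediate. Thus $\U_{J(\U)}=\U$, and (1) follows from Lemma \ref{LemTerms}.

(2) Let $\U=\bigcap_i\U_i$, and write $i\leq j$ if $\U_j\subseteq\U_i$. By \eqref{EqGraded} it suffices to show that $J(\U)\subseteq\bigcup_iJ(\U_i)$. Suppose that $G\in S$ lies in no $J(\U_i)$. As $\U_i[1]\subseteq\U_i$, there are complexes $U_i\in\U_i$ with $\Hom(G,U_i[1])\neq0$. Form the reduced product $U=\clim_i\prod_{j\geq i}U_j$. Each $\U_i$ is closed under products and directed colimits, so $U\in\U$. By compactness,
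\[
\Hom(G,U[1])=\clim_i\prod_{j\geq i}\Hom(G,U_j[1])\neq0.
\]
Hence $G\notin J(\U)$.

(3) Each $\U_G$ with $G\in S$ belongs to $\Silt_nA$, by Lemma \ref{LemTerms}. So it contains $\bigvee_i\U_i$ if and only if it contains every $\U_i$. This means that $J(\bigvee_i\U_i)=\bigcap_iJ(\U_i)$, and we conclude by \eqref{EqGraded}.
\end{proof}

\section{Continuous limits of cosilting objects}\label{SecCoCont}

\begin{setup}\label{SetupL}
Let $A$ be a ring. Let $P$ be the set of coaisles of pure-injective cosilting objects of $\D(A)$, and let $L\supseteq P$ be the set of intersections of nonempty subfamilies of $P$. Both are ordered by reverse inclusion. We write $\V_b$ for the class given by $b\in L$ and $\Ss_b$ for the set attached to it in Lemma \ref{LemPure}. For $b\in P$ we fix a cosilting object $C_b$ with coaisle $\V_b$.
\end{setup}

These are indeed sets, by Lemma \ref{LemPure}(2). Nonempty subsets of $L$ have suprema, given by intersection.

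\begin{theorem}\label{ThmCoUniv}
In Setup \ref{SetupL} there is an inverse system $(C(b))_{b\in L}$ in $\Ch(A)$ such that:
\begin{enumerate}
\item for $b\in P$ the complex $C(b)$ is cosilting with coaisle $\V_b$;
\item for every directed $D\subseteq L$ the canonical map $C(\sup D)\to\hlim_{d\in D}C(d)$ is an isomorphism in $\D(A)$.
\end{enumerate}
\end{theorem}

The $n$-cosilting coaisles form a subset of $P$ closed under directed suprema, by Corollary \ref{CorCoRing}. So this contains the statement given in the introduction.

We will alternate a small object argument with an analogue of the plus construction for presheaves. The difficulty is that the plus construction involves colimits which are not directed, and coaisles are not closed under those. We therefore single out a class of diagrams on which it behaves well.

In this section a \emph{diagram on} a poset $K$ is a functor from $K^{op}$ to the derived $\infty$-category of $A$. Every such functor is represented by an inverse system in $\Ch(A)$ \cite[Proposition 1.3.4.25]{HA}.

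Let $K$ have binary joins and let $Y$ be a diagram on $K$. For up-sets $Q'\subseteq Q$ of $K$ put
\[
Y[Q]=\hclim_{b\in Q^{op}}Y(b),\qquad Y[Q,Q']=\cone(Y[Q']\to Y[Q]).
\]
Up-sets are the subobjects of the terminal presheaf on $K^{op}$, and $Y[-]$ is the restriction to them of the colimit-preserving extension of $Y$ to presheaves \cite[Theorem 5.1.5.6]{HTT}. Colimits of presheaves are computed pointwise. It follows that $Y[\up b]=Y(b)$, that $Y[-]$ takes directed unions to homotopy colimits, and that
\begin{equation}\label{EqExc}
Y[Q\cup Q',Q']\simeq Y[Q,Q\cap Q']
\end{equation}
for all up-sets $Q,Q'$. For the same reason, for up-sets $Q,Q_1,\dots,Q_r$ we have
\begin{equation}\label{EqCube}
Y\Big[Q,\,Q\cap\bigcup_iQ_i\Big]\simeq\text{total cofibre of the cube }M\mapsto Y\Big[Q\cap\bigcap_{i\in M}Q_i\Big],
\end{equation}
where $M$ runs through the subsets of $\{1,\dots,r\}$.

For $b,c_1,\dots,c_r\in K$, $r\geq0$, let $Y(b;c_1,\dots,c_r)$ be the total cofibre of the cube $M\mapsto Y(b\vee\bigvee_{i\in M}c_i)$. By stability, total cofibres commute with all homotopy limits and colimits.

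\begin{definition}
Given classes $(\V_b)_{b\in K}$, a diagram $Y$ on $K$ is \emph{flat} if $Y(b;c_1,\dots,c_r)\in\V_b$ for all $r\geq0$ and all $b,c_1,\dots,c_r\in K$.
\end{definition}

The case $r=0$ says that $Y(b)\in\V_b$. By Lemma \ref{LemPure}(1), flat diagrams on $L$ are closed under extensions, coproducts and directed homotopy colimits.

For $b\in L$ let $V\mapsto V\otimes h_b$ be the left adjoint of evaluation at $b$. The diagram $V\otimes h_b$ has value $V$ at the elements $c\leq b$ and value $0$ elsewhere. It is flat whenever $V\in\V_b$. Indeed, $(V\otimes h_b)(c;c_1,\dots,c_r)$ is $V$ if $c\leq b$ and no $c_i$ is $\leq b$, and it is $0$ otherwise.

\begin{lemma}\label{LemUp}
Let $Y$ be a flat diagram on $K$ and let $Q'\subseteq Q$ be up-sets. Let $\V$ be a class which is closed under extensions and directed homotopy colimits and which contains $0$ and $\V_b$ for all $b\in Q$. Then $Y[Q,Q']\in\V$.
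\end{lemma}

\begin{proof}
The pair $(Q,Q')$ is the directed union of the pairs of up-sets generated by $F$ and $F\cap Q'$, for finite $F\subseteq Q$. So we may assume that both up-sets are finitely generated. Adding generators one at a time, we may assume that $Q'=\up c_1\cup\dots\cup\up c_r$ and $Q=Q'\cup\up b$. Then $Y[Q,Q']\simeq Y(b;c_1,\dots,c_r)\in\V_b$ by \eqref{EqExc} and \eqref{EqCube}.
\end{proof}

An \emph{ideal} of $L$ is a directed down-set. For an ideal $D$ and a diagram $Y$ on $L$, we measure the failure of continuity by
\[
\delta_DY=\cone\big(Y(\sup D)\to\hlim_{d\in D}Y(d)\big).
\]

\begin{proposition}\label{PropPlus}
For every flat diagram $Y$ on $L$ there is a morphism $Y\to Y^+$ such that:
\begin{enumerate}
\item $Y^+$ is flat;
\item the cone of $Y(c)\to Y^+(c)$ lies in $\V_c$ for all $c\in L$;
\item the map $\delta_DY\to\delta_DY^+$ is zero for every ideal $D$.
\end{enumerate}
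\end{proposition}

\begin{proof}
Let $K$ be the poset of ideals of $L$ under inclusion. It has binary joins: $D\vee E$ is generated by the elements $d\vee e$ with $d\in D$, $e\in E$. Put $\V_D=\bigcap_{d\in D}\V_d=\V_{\sup D}$. Let $\widehat Y$ be the right Kan extension of $Y$ along $c\mapsto\down c$. It is a diagram on $K$ with
\[
\widehat Y(D)=\hlim_{d\in D}Y(d),\qquad \widehat Y(\down c)=Y(c).
\]
We claim that $\widehat Y$ is flat. Given ideals $D,E_1,\dots,E_r$, consider the directed poset $N=D\times E_1\times\dots\times E_r$. For $M\subseteq\{1,\dots,r\}$ the map
\[
N\to D\vee\bigvee_{i\in M}E_i,\qquad (d,e_1,\dots,e_r)\mapsto d\vee\bigvee_{i\in M}e_i,
\]
has cofinal image, and it is monotone in $M$. By (H2), the cube defining $\widehat Y(D;E_1,\dots,E_r)$ is the homotopy limit over $N$ of the corresponding cubes for $Y$. Hence
\[
\widehat Y(D;E_1,\dots,E_r)\simeq\hlim_NY(d;e_1,\dots,e_r).
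\]
For $d_0\in D$ we may restrict to the cofinal subset where $d\geq d_0$, on which all terms lie in $\V_{d_0}$. So the limit lies in $\V_{d_0}$ for every $d_0\in D$, which proves the claim.

For $c\in L$ consider the following up-sets of $K$:
\[
R_c=\{E\mid c\in E\}\ \subseteq\ Q_c=\{E\mid c\leq\sup E\}.
\]
Both decrease with $c$. The least element of $R_c$ is $\down c$, so $\widehat Y[R_c]=Y(c)$. Define $Y^+(c)=\widehat Y[Q_c]$. The inclusions $R_c\subseteq Q_c$ induce a morphism $Y\to Y^+$.

For $E\in Q_c$ we have $\V_E\subseteq\V_c$. By Lemma \ref{LemUp}, $\widehat Y[Q_c,Q']\in\V_c$ for every up-set $Q'\subseteq Q_c$. Taking $Q'=R_c$ gives (2). Since $Q_{c\vee c'}=Q_c\cap Q_{c'}$, formula \eqref{EqCube} gives
\[
Y^+(c;c_1,\dots,c_r)\simeq\widehat Y\Big[Q_c,\,Q_c\cap\bigcup_iQ_{c_i}\Big]\in\V_c,
\]
which is (1).

For (3) put $a=\sup D$ and $R_D=\{E\mid D\subseteq E\}$. Then $R_a\subseteq R_D\subseteq Q_a$, and $R_D\subseteq R_d$ for $d\in D$. Applying the functor $\widehat Y[-]$ to these inclusions gives a coherently commutative diagram
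\[
\begin{array}{ccccc}
\widehat Y[R_a]&\longrightarrow&\widehat Y[R_D]&\longrightarrow&\widehat Y[Q_a]\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\hlim_{d\in D}\widehat Y[R_d]&=&\hlim_{d\in D}\widehat Y[R_d]&\longrightarrow&\hlim_{d\in D}\widehat Y[Q_d].
\end{array}
\]
The cones of the outer vertical maps are $\delta_DY$ and $\delta_DY^+$. The middle vertical map is the isomorphism $\widehat Y(D)\to\hlim_{d\in D}Y(d)$. So $\delta_DY\to\delta_DY^+$ factors through $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCoUniv}]
For a flat diagram $Y$ on $L$ let $Y^\sharp$ be the cone of the canonical morphism
\[
\coprod_{(b,V,f)}V[-1]\otimes h_b\to Y,
\]
where $b\in L$, $V\in\Ss_b$ and $f\in\Hom(V[-1],Y(b))$. The cone of $Y\to Y^\sharp$ is $\coprod V\otimes h_b$, which is flat, so $Y^\sharp$ is flat. Each $f$ becomes zero in $Y^\sharp(b)$.

Choose an uncountable regular cardinal $\kappa>|L|$ such that $\Hom(V,-)$ commutes with $\kappa$-directed homotopy colimits for all $V\in\bigcup_b\Ss_b$. Define a chain $(Y_\alpha)_{\alpha\leq\kappa}$ by
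\[
Y_0=\coprod_{b\in P}C_b\otimes h_b,\qquad Y_{\alpha+1}=(Y_\alpha^\sharp)^+,\qquad Y_\beta=\hclim_{\alpha<\beta}Y_\alpha\ \text{ for limit }\beta.
\]
By transfinite induction, using Proposition \ref{PropPlus} and Lemma \ref{LemPure}(1), each $Y_\alpha$ is flat and the cone of $Y_0(b)\to Y_\alpha(b)$ lies in $\V_b$. Put $C=Y_\kappa$.

(1) Let $b\in P$. By flatness $C(b)\in\V_b$. A morphism $V[-1]\to C(b)$ with $V\in\Ss_b$ factors through some $Y_\alpha(b)$ with $\alpha<\kappa$, and it vanishes in $Y_{\alpha+1}(b)$. By Lemma \ref{LemPure}(2) we get $\Hom(\V_b,C(b)[1])=0$. Both morphisms $C_b\to Y_0(b)\to C(b)$ have their cones in $\V_b$, and $\Hom(\V_b,C_b[1])=0$. Hence $C_b$ is a summand of $C(b)$. So any $V\in\V_b$ with $\Hom(V,C(b))=0$ has $\Hom(V,C_b)=0$ and lies in $\V_b[-1]$. By the dual of Lemma \ref{LemRec}, $C(b)$ is cosilting with coaisle $\V_b$.

(2) By (H2) we may assume that $D$ is an ideal. Since $|D|<\kappa$, homotopy limits of complexes over $D$ commute with $\kappa$-directed homotopy colimits (apply \cite[Proposition 5.3.3.3]{HTT} to mapping spaces out of the shifts of $A$). So $\delta_DC\simeq\hclim_{\alpha<\kappa}\delta_DY_\alpha$. Each map $\delta_DY_\alpha\to\delta_DY_{\alpha+1}$ is zero by Proposition \ref{PropPlus}(3). Therefore $\delta_DC$ has no cohomology.
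\end{proof}

\section{Application: Numerical torsion pairs}\label{SecApp}

Let $A$ be a basic finite-dimensional algebra over an algebraically closed field, with $l$ simple modules, and let $\fmod A$ be the category of finite-dimensional modules. We identify the real Grothendieck group of finitely generated projectives with $\mathbb R^l$, using the indecomposable projectives as a basis. A vector $\theta\in\mathbb R^l$ is evaluated on modules through the Euler form. It defines two torsion classes \cite{BKT}:
\begin{align*}
\overline\T_\theta&=\{M\in\fmod A\mid\theta(M')\geq0\text{ for every quotient }M'\text{ of }M\},\\
\T_\theta&=\{M\in\fmod A\mid\theta(M')>0\text{ for every nonzero quotient }M'\text{ of }M\}.
\end{align*}
They coincide exactly when there is no nonzero $\theta$-semistable module. We write $\eta\leq\theta$, or $\eta<\theta$, if the inequality holds in every coordinate. In the first case $\overline\T_\eta\subseteq\overline\T_\theta$, and in the second $\overline\T_\eta\subseteq\T_\theta$.

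By \cite[Proposition 6.4]{MZ}, the map $\U\mapsto\U\cap\fmod A$ is a bijection from $\Silt_2A$ to the set of torsion classes in $\fmod A$. It preserves intersections, so it is an isomorphism of complete lattices. For a torsion class $\T$ we write $T(\T)$ for the corresponding complex of Theorem \ref{ThmUniv}. If $\theta$ lies in the chamber of a compact two-term silting complex, then $\overline\T_\theta$ is the torsion class of that complex \cite[Proposition 3.3]{Yur}, so $T(\overline\T_\theta)$ is equivalent to it.

\begin{theorem}\label{ThmNum}
Let $(\theta^i)_{i\geq0}$ be any sequence in $\mathbb R^l$ converging to $\theta$, and put $T_i=T(\overline\T_{\theta^i})$. Then
\[
T=\bigcup_{k\geq0}\ \bigcap_{i\geq k}T_i
\]
is a two-term silting complex with $\T_\theta\subseteq\U_T\cap\fmod A\subseteq\overline\T_\theta$. Moreover:
\begin{enumerate}
\item if $\theta^i\geq\theta$ for infinitely many $i$, or if there is no nonzero $\theta$-semistable module, then $T=T(\overline\T_\theta)$;
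\item if $\theta^i<\theta$ for all $i$, then $T=\bigcap_iT_i=T(\T_\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\T^k=\bigvee_{i\geq k}\overline\T_{\theta^i}$ and $\T=\bigcap_k\T^k$. By Theorem \ref{ThmUniv}, $\bigcap_{i\geq k}T_i=T(\T^k)$ and $T=T(\T)$. The comparison of torsion classes is as in \cite[Section 4]{AsI}. The quotients of a module have only finitely many dimension vectors. So each $M\in\T_\theta$ lies in $\overline\T_{\theta^i}$ for all large $i$, and $\T_\theta\subseteq\T$. For $\eta>\theta$ we have $\theta^i\leq\eta$ for all large $i$, so $\T\subseteq\overline\T_\eta$. Letting $\eta$ tend to $\theta$ gives $\T\subseteq\overline\T_\theta$.

In the first case of (1), every $\T^k$ contains $\overline\T_\theta$. In the second case the two bounds coincide. In (2), every $\T^k$ is contained in $\T_\theta$ and is therefore equal to it.
\end{proof}

The next corollary adds the class $\T_\theta$ to the description of $\overline\T_\theta$ in \cite[Corollary 7.8]{LZ}.

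\begin{corollary}
Let $A$ be tame and let $\Omega\subseteq\mathbb R^l$ be the union of the chambers. For every $\theta\in\mathbb R^l$,
\[
T(\overline\T_\theta)=\bigcup_{\eta\in\Omega,\ \eta>\theta}T(\overline\T_\eta),\qquad
T(\T_\theta)=\bigcap_{\eta\in\Omega,\ \eta<\theta}T(\overline\T_\eta),
\]
and each complex $T(\overline\T_\eta)$ occurring here is equivalent to a compact two-term silting complex.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1]{PY} the set $\Omega$ is dense in $\mathbb R^l$. So $\theta$ is the limit of a sequence of vectors $\eta>\theta$ in $\Omega$, and also of a sequence of vectors $\eta<\theta$ in $\Omega$. Theorem \ref{ThmNum} gives one inclusion in each formula, and Theorem \ref{ThmUniv}(1) gives the other.
\end{proof}

\end{document}
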